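# Lower bounds for the complexity of monotone graph and digraph properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp's evasiveness conjecture asserts that deciding a nontrivial monotone property of graphs on $n$ vertices requires, in the worst case, examining all $\binom n2$ pairs of vertices. We prove that $(3/8-o(1))n^2$ pairs are necessary, improving the bound $(1/3-o(1))n^2$ of Scheidweiler and Triesch. For directed graphs we prove the bound $(4/7-o(1))n^2$, improving King's bound $(1/2-o(1))n^2$. Both results hold with no arithmetic restriction on $n$. The proofs compare the exact Euler characteristics of several small fixed point complexes.

## 1. Introduction

A *monotone graph property* is a family $\mathcal P$ of graphs on a fixed set $V$ of $n$ vertices that is closed under isomorphism and under deletion of edges. It is *nontrivial* if it contains the empty graph but not the complete graph. Its *complexity* $D(\mathcal P)$ is the least number of adaptive questions of the form "is this pair an edge?" that always suffices to decide whether an unknown graph lies in $\mathcal P$. The same definitions apply to loopless digraphs.

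A conjecture attributed to Karp (see [9, 3]) states that $D(\mathcal P)=\binom n2$ for every nontrivial monotone graph property. Kahn, Saks and Sturtevant [3] proved this, and the analogous statement for digraphs, when $n$ is a prime power. Yao [11] proved the analogue for bipartite graphs. For general $n$, the successive lower bounds for graphs have been:

1. $n^2/16$, by Rivest and Vuillemin [8];
2. $n^2/9$, by Kleitman and Kwiatkowski [5];
3. $(1/4-o(1))n^2$, by Kahn, Saks and Sturtevant [3];
4. $(8/25-o(1))n^2$, by Korneffel and Triesch [6];
5. $(1/3-o(1))n^2$, by Scheidweiler and Triesch [10].

For digraphs the conjectured value is $n(n-1)$, and the best general bound known to us is $(1/2-o(1))n^2$, due to King [4].

In this paper, we will raise the constant for graphs to $3/8$ (Theorem 4.3) and the constant for digraphs to $4/7$ (Theorem 4.5). We do not prove Karp's conjecture, or its asymptotic form, in which the constants would be $1/2$ and $1$.

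Our framework comes from the earlier papers. One fixes the status of some of the edges, observes that the remaining edges support an acyclic complex, and applies a theorem of Oliver [7] to a group acting on that complex. This method, together with the use of duality and of blocks of prime size, is developed in [3, 4, 6, 10]. Further applications of the distribution of primes appear in [1].

The main new step (Lemma 4.2) uses a group that interchanges two blocks. The resulting fixed point complex has an extra symmetry, which makes the relevant faces occur in pairs, and its Euler characteristic leaves no room for such a pair. It follows that a property of low complexity, and also its dual, must contain a certain graph that contains a copy of its own complement, which is impossible. The graphs needed to start this argument are constructed in §3.

## 2. Fixed point theory for monotone properties

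We say that one graph *contains* another if it has a subgraph isomorphic to it. For disjoint sets $X,Y\subset V$, we write $X\times Y$ for the set of edges between $X$ and $Y$ or, for digraphs, the set of arcs from $X$ to $Y$. A vertex is *universal* if it is joined to every other vertex (in both directions, for digraphs).

The *dual* of $\mathcal P$ is $\mathcal P^*=\{G:\overline G\notin\mathcal P\}$, where $\overline G$ is the complement of $G$. If $\mathcal P$ is nontrivial and monotone then so is $\mathcal P^*$, and $D(\mathcal P^*)=D(\mathcal P)$.

We call a finite group *admissible* if it has a normal subgroup of prime power order with cyclic quotient. The following two results are well known.

**Theorem 2.1** ([3]). *Let $\Delta$ be a nonempty family of subsets of a finite set $E$, closed under taking subsets. If membership in $\Delta$ can always be decided by querying fewer than $|E|$ elements, then the simplicial complex $\Delta$ is collapsible, and hence acyclic over $\mathbb Z$.* ∎

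**Theorem 2.2** ([7]). *If an admissible group acts simplicially on a finite $\mathbb Z$-acyclic complex, then the fixed point set has Euler characteristic $1$.*

*Proof.* By Smith theory, the fixed set of the normal $p$-subgroup is acyclic over $\mathbb F_p$, and hence over $\mathbb Q$. A generator of the quotient therefore acts on this set with Lefschetz number $1$. By the Hopf trace formula, this number is the Euler characteristic of the generator's fixed set. ∎

We will apply these results in the following setting. Let $\mathcal P$ be a monotone property of graphs or digraphs, let $\Gamma$ be an admissible group of permutations of $V$, and let $L$ be a $\Gamma$-invariant graph or digraph. Let $\mathcal O$ be a set of $\Gamma$-orbits of possible edges, each disjoint from $L$. The possible edges lying in no member of $\mathcal O$ are called *frozen*.

For $I\subseteq\mathcal O$, let $L_I$ be the union of $L$ and the orbits in $I$. We call $I$ *good* if $L_I\in\mathcal P$, and *bad* otherwise. We call $I$ *pivotal* for an orbit $O\in\mathcal O$ if $I$ is good and $I\cup\{O\}$ is bad.

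**Lemma 2.3.** *Suppose that more than $D(\mathcal P)$ possible edges are not frozen.*

(i) *We have $\sum_{I\text{ good}}(-1)^{|I|}=\sum_{I\text{ bad}}(-1)^{|I|}=0$.*

(ii) *Each $O\in\mathcal O$ has as many pivotal sets of even size as of odd size.*

*Proof.* The two sums in (i) add up to zero, so it is enough to consider the first. We may assume that $L\in\mathcal P$. The sets $F$ of unfrozen edges with $L\cup F\in\mathcal P$ form a $\Gamma$-invariant complex, which is acyclic by Theorem 2.1. Its fixed point set is the complex whose vertices are barycentres of orbits and whose faces are the good sets. By Theorem 2.2, this has reduced Euler characteristic zero, which proves (i).

Part (ii) follows by cancelling $I$ against $I\cup\{O\}$ whenever $O\notin I$ and both sets are good. ∎

Most of our groups are supplied by the next lemma. They preserve each block and fix every vertex outside the blocks.

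**Lemma 2.4.** *Let $V_1,\dots,V_m$ be disjoint subsets of $V$, called blocks. In each of the following cases, there is an admissible group for which every $V_i\times V_j$ with $i\ne j$ is an orbit:*

(i) *no odd prime divides the sizes of two blocks;*

(ii) *all the blocks, with at most one exception, have the same prime size;*

(iii) *$|V_1|$ is prime, and the sizes of the other blocks are pairwise coprime.*

*In case (iii), the group may be chosen to be doubly transitive on $V_1$.*

*Proof.* In (i) and (ii), take the direct product of cyclic groups acting regularly on the blocks. The normal subgroup is the Sylow $2$-subgroup in (i), and the product of the factors of equal prime order in (ii).

In (iii), identify $V_1$ with a prime field. Let $g$ act on $V_1$ as multiplication by a primitive root, and on each other block as a single cycle. Take the group generated by $g$ and the translations of $V_1$. The translations form the required normal subgroup. ∎

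The choice of block sizes requires a routine sieve argument.

**Lemma 2.5.** *Fix $k\in\{2,3\}$ and $0<\alpha<\beta<1/k$. Every sufficiently large $n$ can be written as $x_1+\dots+x_{k+1}$ in such a way that no odd prime divides two of the summands and, for each $i\le k$, we have $\alpha n\le x_i\le\beta n$ and $n-x_i$ is prime.*

*Proof.* Choose $y_1,\dots,y_k$ independently and uniformly from the primes in $[(1-\beta)n,(1-\alpha)n]$. Put $x_i=n-y_i$ and $x_{k+1}=n-x_1-\dots-x_k$, so that $0<x_i<n$ for all $i$. For an odd prime $\ell$, let $E_\ell$ be the event that $\ell$ divides two of the $x_i$.

There are at most six pairs of indices. For each pair, once a suitable $k-2$ of the $y_i$ are given, the condition prescribes the other two modulo $\ell$. Hence $E_\ell$ accounts for a proportion at most $6/(\ell-1)^2$ of the $k$-tuples of nonzero residues modulo $\ell$. For $\ell=3$, at least one tuple avoids $E_3$, because we may take every $y_i\not\equiv0,n\pmod 3$.

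Fix $R\geq 3$. By the prime number theorem for arithmetic progressions, the probability that no $E_\ell$ with $\ell\le R$ occurs is at least $c_0-o(1)$, where
$$c_0=\frac18\prod_{\ell\ge5}\Bigl(1-\frac6{(\ell-1)^2}\Bigr)>0 .$$

For $\ell\le\sqrt n$, the Brun–Titchmarsh inequality [2, Chapter 6] shows that each residue class modulo $\ell$ contains $O(n/(\ell\log n))$ primes up to $n$. Thus $E_\ell$ has probability $O(\ell^{-2})$. For $\sqrt n<\ell\le n$, each class contains at most $2n/\ell$ integers up to $n$, so $E_\ell$ has probability $O(\ell^{-2}\log^2n)$.

The events with $\ell>R$ therefore have total probability $O(1/R)+o(1)$. This is less than $c_0/2$ if $R$ and then $n$ are large enough. ∎

## 3. Blow-ups of graphs on four vertices

For the rest of the paper, we fix $0<\delta<1/1000$ and assume that $n$ is sufficiently large in terms of $\delta$. We will use without comment the fact that consecutive primes up to $n$ differ by $o(n)$.

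**Definition 3.1.** A nontrivial monotone graph property is *cheap* if its complexity is at most $(3/8-5\delta)n^2$. A graph is *forced* if it lies in every cheap property, and *excluded* if it lies in none.

Since the dual of a cheap property is cheap, the complement of a forced graph is excluded. Lemma 2.3 applies to a cheap property whenever
$$\text{the number of frozen edges is at most }(1/8+4\delta)n^2. \tag{1}$$
In the proofs up to Theorem 4.3, $\mathcal P$ denotes an arbitrary cheap property.

**Lemma 3.2.**

(i) *A graph with at least $\delta n$ isolated vertices is forced, and a graph with at least $\delta n$ universal vertices is excluded.*

(ii) *If $y$ is prime and $(1/2-\delta)n\le y\le(1-\delta)n$, then $K_y\sqcup K_{n-y}$ is forced and $K_{y,n-y}$ is excluded.*

(iii) *Let $\delta n\le k\le n/2$. Suppose that some graph in $\mathcal P$ has a clique $B$ of size $k$, and has at least $\delta n$ vertices outside $B$ that are adjacent to all other vertices outside $B$. Then $K_k\sqcup K_{n-k}\in\mathcal P$.*

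*Proof.* Each part uses a group from Lemma 2.4 (iii). In (i) and (ii), the second assertion follows from the first by taking complements.

For (i), choose a set $X$ of prime size with $(1-\delta)n\le|X|<n$. Take $L$ to be empty, and let the edges inside $X$ be the only orbit in $\mathcal O$. Lemma 2.3 (i) shows that the clique on $X$ lies in $\mathcal P$.

For (ii), write $V=X\sqcup B$ with $|X|=y$, and let $L$ be the clique on $B$. Let $O$ be the set of edges inside $X$, and take $\mathcal O=\{O,X\times B\}$. Only the edges inside $B$ are frozen, so (1) holds. By (i), the empty set is good and $\{X\times B\}$ is bad. Lemma 2.3 (i) then shows that $\{O\}$ is good.

For (iii), choose a prime $y$ with $n-k-\delta n\le y\le n-k$. Write $V=X\sqcup R\sqcup B$, where $|X|=y$ and each vertex of $R$ is adjacent to all other vertices of $X\cup R$. Let $L$ consist of the clique on $B$ and the edges inside $X\cup R$ that meet $R$. Then $L\in\mathcal P$.

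Take the same two orbits as before. At most $(1/8+\delta)n^2$ edges are frozen. The graph $L\cup(X\times B)$ contains $K_{y,n-y}$, so $\{X\times B\}$ is bad by (ii). Once again $\{O\}$ is good, as required. ∎

Given four blocks $V_1,\dots,V_4$, we identify sets of orbits $V_i\times V_j$ with graphs on $\{1,2,3,4\}$, which we call *patterns*. By a *path* or a *star* we mean such a pattern with three edges. We will use two elementary facts.

- The twelve paths are the only connected patterns with connected complement.
- The disconnected patterns are the four triangles and the patterns with at most two edges. Their signed count is $1-6+15-4=6$.

Let $P_K(a,b,c,d)$ be the graph formed from four cliques of the given sizes by joining each completely to the next. Let $P_E(a,b,c,d)$ be formed in the same way from four independent sets. The complement of $P_K(a,b,c,d)$ is $P_E(b,d,a,c)$.

If four blocks partition $V$ and have sizes $(1/4+e_i)n$, then at most $(1/8+\frac12\sum e_i^2)n^2$ edges lie inside the blocks. This is less than $(1/8+\delta)n^2$ when every $|e_i|\le13\delta$.

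We now fix a prime $p=(1/4-\delta+o(1))n$, and put $z=n-4p=(4\delta+o(1))n$.

**Lemma 3.3.** *If $p\le k\le n/2$, then $K_k\sqcup K_{n-k}$ is forced and $K_{k,n-k}$ is excluded.*

*Proof.* By Lemma 2.5, there is a partition of $V$ into blocks of sizes $x_1,\dots,x_4$ satisfying Lemma 2.4 (i), such that for $i\le3$ the number $n-x_i$ is prime and
$$(1/4-3\delta)n\le x_i\le(1/4-2\delta)n .$$
Let $L$ be the union of the cliques on the blocks, and let $\mathcal O$ consist of the six orbits between blocks.

By Lemma 3.2, every star is bad, and the three triangles omitting $1$, $2$ or $3$ are good. These triangles and their subpatterns have signed count $1-6+9-3=1$. Any further good pattern with two edges increases the count. If the fourth triangle is good, then it and its three subpatterns with two edges contribute $2$.

The good disconnected patterns therefore have positive signed count. By Lemma 2.3 (i), some connected pattern is good, and a spanning tree of it must be a path. Thus $P_K(a,b,c,d)\in\mathcal P$ for some ordering $(a,b,c,d)$ of the $x_i$. Reversing the path if necessary, we may assume that $a<p$.

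If $k\le a+b$, let $B$ consist of the first block of the path and $k-a$ vertices of the second. The vertices of the third block are adjacent to all other vertices outside $B$, so Lemma 3.2 (iii) applies. If $k>a+b$, then $d<k\le n/2<c+d$, and we argue in the same way from the other end. ∎

**Lemma 3.4.** *The graph $P_K(p+z,p,p,p)$ is forced, and $P_E(p,p,p+z,p)$ is excluded.*

*Proof.* Use blocks of sizes $p,p,p,p+z$, the group of Lemma 2.4 (ii), and the six orbits between blocks. Let $L$ be either the empty graph or the union of the cliques on the blocks. By Lemma 3.3, disconnected patterns are good, and patterns with disconnected complement are bad. Hence exactly six paths are good for each choice of $L$.

The six paths with the large block at an end give isomorphic graphs, as do the other six. It follows that, for each $*\in\{K,E\}$, exactly one of
$$P_*(p+z,p,p,p)\quad\text{and}\quad P_*(p,p+z,p,p)$$
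lies in $\mathcal P$.

The graph $P_K(p,p+z,p,p)$ contains $P_E(p,p+z,p,p)$. It also contains $P_E(p+z,p,p,p)$, as one sees by reassigning $z$ vertices from the second block to the first. It therefore cannot lie in $\mathcal P$, which proves the first assertion. The second follows by taking complements. ∎

**Definition 3.5.** Partition $V$ into sets $V_1,\dots,V_4$ of size $p$ and a set $V_0$ of size $z$. Let $J$ be the union of the cliques on
$$V_0\cup V_1,\qquad V_1\cup V_2\cup V_3,\qquad V_2\cup V_4 .$$
Note that each vertex of $V_2$ is adjacent to every other vertex outside $V_0$.

**Lemma 3.6.** *The graph $J$ is forced.*

*Proof.* Let $L$ be the union of the cliques on $V_0\cup V_1$, $V_2$, $V_3$ and $V_4$. Apply Lemma 2.4 (ii) to the blocks $V_1,\dots,V_4$, and take the six orbits between them. These contain $6p^2\ge(3/8-3\delta-o(1))n^2$ edges, so (1) holds.

We first show that every path is good. If $V_1$ is an end of the path, merge $V_0$ with $V_1$. Otherwise, merge $V_0$ with the end block adjacent to $V_1$. In either case we see that the graph is contained in $P_K(p+z,p,p,p)$, which is forced. It follows that all patterns with at most two edges are also good.

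Next, every $4$-cycle is bad. By symmetry, we may take the cycle to be $1,2,3,4$. Choose $X\subset V_2$ of size $z$. The sets
$$V_0\cup(V_2\setminus X),\qquad V_1,\qquad V_4\cup X,\qquad V_3$$
exhibit a copy of the excluded graph $P_E(p,p,p+z,p)$.

The remaining good patterns are therefore triangles, stars, and stars with one extra edge. Let their numbers be $t$, $s$ and $r$ respectively. Lemma 2.3 (i) gives
$$(1-6+15)-12-t-s+r=0,$$
so $r>s$. Hence some good star has two good extensions by one edge. Its centre is not $1$, by Lemma 3.2 (i), so $1$ is one of its three leaves. At least one of the two extra edges meets $1$, and the corresponding graph is isomorphic to $J$. ∎

**Corollary 3.7.** *If $z\le k\le n-z$, then $K_k\sqcup K_{n-k}$ is forced and $K_{k,n-k}$ is excluded.*

*Proof.* By symmetry and Lemma 3.3, we may assume that $z\le k\le p$. Apply Lemma 3.2 (iii) to $J$, with $V_0\subseteq B\subseteq V_0\cup V_1$. ∎

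## 4. Main results

To prove the theorem on graphs, we need a forced blow-up of a path whose end blocks have sizes close to $n/8$ and $3n/8$. Choose primes
$$q=(1/4-4\delta+o(1))n,\qquad d=(3/8+\delta+o(1))n .$$
Put $w=\lfloor(n-3q)/2\rfloor$, let $u$ be the largest prime not exceeding $w$, and put $c=n-u-q-d$. Then $u$ and $w$ are both $(1/8+6\delta+o(1))n$, and $c=(1/4-3\delta+o(1))n$. In particular,
$$z<u\le w<q<c<p<2u\qquad\text{and}\qquad c\ge q+1+(w-u). \tag{2}$$
These inequalities imply that $u$, $q$ and $c$ are pairwise coprime.

Partition $V$ into sets $U_1,U_2,U_3,U_4$ of sizes $u,q,c,d$. Let $H$ be the graph in which $U_1$ is independent, the other three sets are cliques, and $U_i$ is joined completely to $U_{i+1}$ for $i=1,2,3$.

**Lemma 4.1.** *The graph $H$ is forced.*

*Proof.* Let $O$ be the set of edges inside $U_4$. By (2), we may embed $H\setminus O$ in $J$ by arranging that
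$$V_0\subseteq U_1\subseteq V_0\cup V_3,\qquad U_2\subseteq V_1,\qquad U_3\subseteq V_2 .$$
Lemma 3.6 then gives $H\setminus O\in\mathcal P$.

Use the group of Lemma 2.4 (iii) that is doubly transitive on $U_4$. Let $L$ be the union of the cliques on $U_2$ and $U_3$, and let $\mathcal O$ consist of $O$ and the six orbits between blocks. Fewer than $n^2/8$ edges are frozen.

By Corollary 3.7, a pattern that is disconnected or has disconnected complement cannot be pivotal for $O$. Every pivotal set is therefore a path, and has odd size. By Lemma 2.3 (ii), there are no pivotal sets, and so $H\in\mathcal P$. ∎

Now partition $V$ into sets $A_1,A_2,Z$ of size $q$, sets $W_1,W_2$ of size $w$, and a set $Y$ with at most one vertex. Write $A=A_1\cup A_2$ and $W=W_1\cup W_2$. Let $G$ be the graph consisting of the clique on $A\cup Z\cup Y$ together with $A_1\times W_1$ and $A_2\times W_2$.

**Lemma 4.2.** *The graph $G$ is forced.*

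*Proof.* Identify each of $A_1$, $A_2$ and $Z$ with $\mathbb Z/q$, and let $(\mathbb Z/q)^3$ translate them independently. Let $g$ interchange corresponding points of $A_1$ and $A_2$, fix $Z\cup Y$ pointwise, and act on $W$ as a $2w$-cycle that alternates between $W_1$ and $W_2$. Since $g$ normalizes $(\mathbb Z/q)^3$, together they generate an admissible group. The following sets are orbits of this group:
$$O=A_1\times A_2,\qquad S=A\times Z,\qquad T=W\times Z,$$
$$M=(A_1\times W_1)\cup(A_2\times W_2),\qquad M'=(A_1\times W_2)\cup(A_2\times W_1).$$

Let $\mathcal O$ consist of these five orbits, and let $L$ be the union of the cliques on $A_1\cup Y$, $A_2\cup Y$ and $Z\cup Y$. A frozen edge either meets $Y$ or lies inside one of $A_1,A_2,Z,W$. There are $(1/8+96\delta^2+o(1))n^2$ such edges, so (1) holds. We have $G=L_{\{O,M,S\}}$.

Interchanging $W_1$ and $W_2$, while fixing all other vertices, preserves $L$, $O$, $S$ and $T$ and exchanges $M$ with $M'$. Goodness is therefore unchanged when $M$ and $M'$ are exchanged.

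We claim that $\{M,S\}$ and $\{O,M\}$ are good. In each of the two graphs, all neighbours of $W_1$ lie in $A_1$, and $A_1$ has at most $q+1$ neighbours outside $A_1\cup W_1$. Send $A_1$ onto $U_2$, and send $u$ vertices of $W_1$ onto $U_1$. By (2), there is room in $U_3$ for the rest of $W_1$ and for the other neighbours of $A_1$. Send the remaining vertices to the unused vertices of the clique $U_3\cup U_4$. This embeds the graph in $H$, so the claim follows from Lemma 4.1.

We now consider which subsets of $\{M,M',S,T\}$ of odd size can be pivotal for $O$.

- The sets $\{M\}$ and $\{M'\}$ are not pivotal, by the claim.
- The set $\{S\}$ is not pivotal, because the vertices of $W$ are isolated in $L_{\{O,S\}}$.
- The sets $\{M,S,T\}$ and $\{M',S,T\}$ are bad, because they make the vertices of $Z$ universal.
- The set $\{M,M',S\}$ is bad by Corollary 3.7, because it joins $A$ completely to $V\setminus A$.
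- The set $\{M,M',T\}$ is bad by Corollary 3.7, because it joins $A\cup Z$ completely to $W\cup Y$.

The only odd set left is $\{T\}$. By Lemma 2.3 (ii), there is at most one pivotal set of even size. If $\{M,S\}$ were pivotal, then $\{M',S\}$ would be a second one. Thus $\{M,S\}$ is good and not pivotal, which means that $G\in\mathcal P$. ∎

**Theorem 4.3.** *For every $\varepsilon>0$ and all sufficiently large $n$, every nontrivial monotone property $\mathcal P$ of graphs on $n$ vertices satisfies*
$$D(\mathcal P)>(3/8-\varepsilon)n^2 .$$

*Proof.* Take $\delta\le\varepsilon/5$, and suppose that a cheap property exists. By Lemma 4.2, $G$ is forced and $\overline G$ is excluded. We obtain a contradiction by showing that $G$ contains $\overline G$.

In $\overline G$, all neighbours of $A_1$ lie in $W_2$, and all neighbours of $A_2$ lie in $W_1$. Since $w<q$, there is a permutation of $V$ that sends $w$ vertices of $A_i$ onto $W_i$ for $i=1,2$, sends $W_2$ into $A_1$, and sends $W_1$ into $A_2$.

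If the image of an edge of $\overline G$ meets $W_i$, then it lies in $A_i\times W_i$. Otherwise it lies in the clique $V\setminus W$. In both cases it is an edge of $G$. ∎

We now turn to digraphs. A *source* is a vertex of in-degree zero, and a *sink* is a vertex of out-degree zero. If $D(\mathcal P)\le(4/7-5\delta)n^2$, then Lemma 2.3 applies whenever at most $(3/7+4\delta)n^2$ arcs are frozen.

**Lemma 4.4.** *Let $\mathcal P$ be a nontrivial monotone digraph property with $D(\mathcal P)\le(4/7-5\delta)n^2$. After replacing $\mathcal P$ by $\mathcal P^*$ if necessary, the following hold.*

(i) *No digraph with at least $2\delta n$ universal vertices lies in $\mathcal P$.*

(ii) *Every digraph with at least $2\delta n$ sources, or at least $2\delta n$ sinks, lies in $\mathcal P$.*

(iii) *Let $V=X\sqcup B$, where $|X|$ is a prime between $n/2$ and $3n/4$. Every digraph with no arc from $X$ to $B$, or with no arc from $B$ to $X$, lies in $\mathcal P$.*

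*Proof.* Write $V=Q\sqcup R$, where $|Q|$ is prime and $\delta n\le|R|\le2\delta n$. Apply Lemma 2.3 (i) to the affine group of $Q$, with the arcs inside $Q$ as the only orbit. It shows that these arcs may be added to any invariant member of $\mathcal P$ without leaving $\mathcal P$, and similarly for $\mathcal P^*$. Applying this to the empty digraph in $\mathcal P^*$ proves (i), and the same argument proves (i) for the dual.

Let $F$ consist of all arcs with tail in $R$. Its complement consists of all arcs with tail in $Q$, and so contains $F$. If $F\notin\mathcal P$, it follows that $\overline F\notin\mathcal P$, and hence that $F\in\mathcal P^*$. We may therefore assume that $F\in\mathcal P$.

Adding the arcs inside $Q$, we find that the digraph missing only $Q\times R$ lies in $\mathcal P$. This digraph has all arcs with head in $Q$, so it contains the reversal of $F$. Adding the arcs inside $Q$ to that reversal shows that the digraph missing only $R\times Q$ also lies in $\mathcal P$. This proves (ii).

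For (iii), let $L$ be the complete digraph on $B$, and use Lemma 2.4 (iii). Take the orbits $O_1=X\times B$ and $O_2=B\times X$, together with the set $O$ of arcs inside $X$. At most $n^2/4$ arcs are frozen.

By (ii), the sets $\emptyset$, $\{O_1\}$ and $\{O_2\}$ are good. By (i), the sets $\{O_1,O_2\}$ and $\{O,O_1,O_2\}$ are bad, and their signs cancel. If any of $\{O\}$, $\{O,O_1\}$ and $\{O,O_2\}$ were bad, then by monotonicity the bad sets would have positive signed count. By Lemma 2.3 (i), all three are good. ∎

**Theorem 4.5.** *For every $\varepsilon>0$ and all sufficiently large $n$, every nontrivial monotone property $\mathcal P$ of digraphs on $n$ vertices satisfies*
$$D(\mathcal P)>(4/7-\varepsilon)n^2 .$$

*Proof.* Suppose otherwise. Taking $\delta\le\varepsilon/5$, we may assume that $\mathcal P$ is as in Lemma 4.4. By Lemma 2.5, we may partition $V$ into blocks $V_1,V_2,V_3$ of sizes $x_1,x_2,x_3$ satisfying Lemma 2.4 (i), such that for $i=1,2$ the number $n-x_i$ is prime and $(2/7-\delta)n\le x_i\le2n/7$. Note that $x_3$ exceeds both $x_1$ and $x_2$.

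Write $ij$ for the orbit $V_i\times V_j$. We will freeze the arcs inside the blocks and one of the orbits $12$ and $21$. This is permitted because
$$x_1^2+x_2^2+x_1x_2+x_3^2\le\Bigl(\frac{12}{49}+\Bigl(\frac37+2\delta\Bigr)^2\Bigr)n^2\le\Bigl(\frac37+4\delta\Bigr)n^2 .$$

First let $L$ be the union of the complete digraphs on the three blocks, and take $\mathcal O=\{21,13,31,23,32\}$. By Lemma 4.4 (iii), a bad set must have orbits entering and leaving each of $V_1$ and $V_2$. It must therefore be the union of $\{13,32\}$ with one of
$$\{21\},\quad\{21,31\},\quad\{21,23\},\quad\{31,23\},\quad\{21,31,23\}.$$
The last two choices give bad sets by Lemma 4.4 (i), and their signs cancel. If any of the first three gave a bad set, then the bad sets would have positive signed count. So none of them does. The same argument applies with the indices $1$ and $2$ exchanged, and we conclude:

$(*)$ A digraph formed from the three complete blocks and some orbits $ij$ lies in $\mathcal P$, provided that it omits one of $12,21$ and one of $13,31,23,32$.

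Now keep $\mathcal O$, but let $L$ consist of the complete digraphs on $V_1$ and $V_2$ together with the orbit $12$. There are now no arcs inside $V_3$. By $(*)$, the only set omitting $21$ that can be bad is $\{13,31,23,32\}$, which has even size.

The other sets have the form $\{21\}\cup I$ with $I\subseteq\{13,31,23,32\}$. If $I$ contains $\{13,31\}$ or $\{23,32\}$, then $\{21\}\cup I$ is bad by Lemma 4.4 (i). These seven sets have signed count $-2+4-1=1$. Every other $I$ is contained in one of
$$\{13,23\},\quad\{31,32\},\quad\{13,32\},\quad\{23,31\}.$$
We claim that $\{21\}\cup I$ is good in all four cases.

The first two cases follow from Lemma 4.4 (ii). For the third, $(*)$ shows that the digraph $F'$ missing only the orbits $21$ and $32$ lies in $\mathcal P$. Choose a permutation that fixes $V_1$, sends $x_2$ vertices of $V_3$ onto $V_2$, and sends the remaining vertices onto $V_3$. The digraph $L_{\{21,13,32\}}$ has no arc from $V_3$ to $V_1$, and no arc from $V_2\cup V_3$ to $V_3$, so this permutation embeds it in $F'$. The fourth case is symmetric to the third.

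The bad sets therefore have signed count $1$ or $2$, which contradicts Lemma 2.3 (i). ∎

**Remark 4.6.** The constants cannot be improved merely by changing the block sizes in these proofs. Lemma 4.2 freezes all edges inside four sets that cover all but at most one vertex, and there are always at least $(1/8-o(1))n^2$ such edges. Similarly, $3n^2/7$ is the minimum of $x_1^2+x_2^2+x_1x_2+x_3^2$ subject to $x_1+x_2+x_3=n$.
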